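\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gw}{Gwdim}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[When all modules have Gorenstein flat envelopes]{\Large When all modules have Gorenstein flat envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

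\begin{abstract}
Gorenstein flat covers exist over every ring. We characterize the rings over which all modules have Gorenstein flat envelopes. A commutative ring has this property if and only if it is coherent and, away from its artinian direct factors, has Gorenstein weak global dimension at most two. The method applies to every resolving class closed under direct sums.
\end{abstract}
\maketitle

\section{\large\bf Introduction}

Following Enochs \cite{En}, one asks four existence questions about a class of modules: does every module have a precover, a cover, a preenvelope, an envelope in the class? Precovers and preenvelopes provide the resolutions and coresolutions of relative homological algebra. Covers and envelopes provide minimal ones, whose terms are invariants of the module.

For the Gorenstein flat modules of Enochs, Jenda and Torrecillas \cite{EJT}, three of these questions have been answered. Yang and Liang \cite{YL} constructed precovers over an arbitrary ring, and \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} constructed covers. Preenvelopes exist exactly when Gorenstein flat modules are closed under direct products. This holds over commutative noetherian rings with a dualizing complex \cite{CFH}; see \cite{Ia} for noncommutative cases. Dai and Hu \cite{DH} recently gave criteria for it and showed that it can fail over a coherent ring.

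Much less is known about envelopes. Flat envelopes exist over right coherent rings of weak global dimension at most two \cite{AM}, and Mao and Ding \cite{MD} studied Gorenstein flat preenvelopes over coherent rings of finite self-FP-injective dimension. Holm and J{\o}rgensen \cite{HJ} settled the analogous envelope problem inside the category of finitely generated modules over a henselian local ring with a dualizing complex. To our knowledge, the rings over which all modules have Gorenstein flat envelopes have not been determined even in the commutative noetherian case. We answer this fourth question, with no hypothesis on the ring.

\begin{thmA}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item[$(1)$] Every $R$-module has a Gorenstein flat envelope.
\item[$(2)$] Gorenstein flat $R$-modules are closed under direct products, and $R$ has a left T-nilpotent ideal $\fa$ with the following property: for each homomorphism $v:G\to L$ from a Gorenstein flat module to a free module, the inclusion $\Ker v\subseteq v^{-1}(\fa L)$ factors through a Gorenstein flat module.
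\end{enumerate}
\end{thmA}

For $\fa=0$ the factorization in (2) forces the Gorenstein weak global dimension $\Gw R$ to be at most two. For commutative rings we can describe exactly what a nonzero $\fa$ adds, and the condition on products reduces to coherence.

\begin{thmB}
Let $R$ be a commutative ring, and let $\fe$ be the sum of its artinian direct factors. Every $R$-module has a Gorenstein flat envelope if and only if $R$ is coherent and $\Gw R/\fe\leq 2$.

In particular, a commutative noetherian ring has this property if and only if it is the product of an artinian ring and a Gorenstein ring of Krull dimension at most two.
\end{thmB}

Either factor may be zero. For a commutative coherent ring, $\Gw$ is the self-FP-injective dimension \cite{Ben,DC}, so the criterion can be checked without knowing any Gorenstein flat module. The answer is also explicit for large classes of noncommutative rings, and there is a counterpart for Gorenstein projective modules.

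\begin{thmC}
Let $R$ be a ring.
\begin{enumerate}
\item[$(1)$] Suppose that $R$ is semiprime, or that $R$ has a central non-zero-divisor $t$ with $\bigcap_n t^nR=0$. Then every $R$-module has a Gorenstein flat envelope if and only if $R$ is right coherent and $\Gw R\leq2$.
\item[$(2)$] If $R$ is left perfect and every $R$-module has a Gorenstein flat preenvelope, then every $R$-module has a Gorenstein flat envelope.
\item[$(3)$] If every $R$-module has a Gorenstein projective preenvelope, then every $R$-module has a Gorenstein projective envelope.
\end{enumerate}
\end{thmC}

These results come from two general facts about an enveloping resolving class closed under direct sums. Its envelopes have the unique mapping property modulo a T-nilpotent ideal (Proposition \ref{general}). If the class is closed under direct limits, its envelopes commute with countable direct limits (Lemma \ref{limit}). We do not reduce condition (2) of Theorem A to a purely ideal-theoretic one for all noncommutative rings.

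\section{\large\bf Preliminaries}

Rings are associative and unital, ideals are two-sided, and modules are left modules unless a side is named. We put $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$.

\begin{df}
Let $\D$ be a class of modules. A homomorphism $e:M\to G$ with $G\in\D$ is a \emph{$\D$-preenvelope} if each homomorphism from $M$ to a module in $\D$ factors through $e$. It is a \emph{$\D$-envelope} if, in addition, each endomorphism $u$ of $G$ with $ue=e$ is bijective. We call $\D$ \emph{(pre)enveloping} if all modules have $\D$-(pre)envelopes. We call $\D$ \emph{resolving} if it contains the projective modules and is closed under extensions, direct summands and kernels of epimorphisms.
\end{df}

A preenveloping class closed under summands is closed under products, since a product of its members is a retract of its preenvelope. The next facts are in \cite[Sections 1.2 and 2.1]{Xu}; the third is Wakamatsu's lemma.

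\begin{lem}\label{xu}
Let $\D$ be a resolving class.
\begin{enumerate}
\item[$(1)$] If $M$ has a $\D$-envelope and $e:M\to G$ is a $\D$-preenvelope, then $G=E\oplus N$, where $e(M)\subseteq E$ and $M\to E$ is a $\D$-envelope.
\item[$(2)$] A finite direct sum of $\D$-envelopes is a $\D$-envelope.
\item[$(3)$] If $C$ is the cokernel of a $\D$-envelope, then $\Ext^1_R(C,D)=0$ for all $D\in\D$.
\end{enumerate}
\end{lem}

\begin{df}
An exact complex $T$ of flat modules is \emph{F-totally acyclic} if $I\otimes_RT$ is exact for every injective right module $I$. The cycles of such complexes are the \emph{Gorenstein flat} modules; they form the class $\GF(R)$. The \emph{Gorenstein projective} modules are the cycles of exact complexes $T$ of projective modules such that $\Hom_R(T,P)$ is exact for every projective $P$.

We write $\Gw R\leq2$ if every module $M$ admits an exact sequence $0\to G_2\to G_1\to G_0\to M\to0$ with all $G_i\in\GF(R)$.
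\end{df}

Part (1) of the following lemma is due to \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Corollary 4.12]{SS}. For part (2) see \cite[Proposition 4.13]{SS} and \cite[Corollary 3.5]{RS}, or \cite[Section 1]{DH}.

\begin{lem}\label{ss}
Let $R$ be a ring.
\begin{enumerate}
\item[$(1)$] $\GF(R)$ is the left class of a hereditary cotorsion pair and is closed under direct limits. In particular it is resolving and closed under direct sums.
\item[$(2)$] $\GF(R)$ is preenveloping if and only if it is closed under direct products. In that case $R$ is right coherent.
\end{enumerate}
\end{lem}

\begin{lem}\label{two}
Let $R$ be a ring.
\begin{enumerate}
\item[$(1)$] If kernels of maps between free modules are Gorenstein flat, then $\Gw R\leq2$. If $\Gw R\leq2$, then $\GF(R)$ is closed under kernels.
\item[$(2)$] $\GF(R)$ is closed under direct products if $R$ is right coherent with $\Gw R\leq2$, and also if $R$ is an Artin algebra.
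\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is clear. Let $(\GF(R),\mathcal B)$ be the cotorsion pair of Lemma \ref{ss}. If a map between Gorenstein flat modules has kernel $K$ and cokernel $M$, then $\Ext^1_R(K,B)\cong\Ext^3_R(M,B)$ for $B\in\mathcal B$. The last group vanishes when $\Gw R\leq2$.

(2) In both cases products of flat modules are flat \cite[Theorem 2.1]{Ch}. In the first case, $\GF(R)$ is by (1) the class of kernels of maps between flat modules. In the second, every injective right module is a direct sum of finitely presented injective modules. Tensoring with these commutes with products, so a product of F-totally acyclic complexes is F-totally acyclic.
\end{proof}

An ideal $\fa$ is \emph{left T-nilpotent} if for each sequence $a_1,a_2,\dots$ in $\fa$ some product $a_1a_2\cdots a_n$ is zero. We need the following form of Nakayama's lemma; compare \cite[Lemma 28.3]{AF}.

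\begin{lem}\label{konig}
Let $\fa$ be a left T-nilpotent ideal, and let $u$ be an endomorphism of a module $X$ with $u(X)\subseteq\fa X$. Then every element of $X$ is killed by a power of $u$. In particular, $1-u$ is bijective, and $X=\fa X$ only if $X=0$.
\end{lem}

\begin{proof}
Given $x\in X$, write $u(x)=\sum_i a_ix_i$, then $u(x_i)=\sum_j a_{ij}x_{ij}$, and so on, with finite sums and coefficients in $\fa$. Then
$$u^n(x)=\sum a_{i_1}a_{i_1i_2}\cdots a_{i_1\dots i_n}\,x_{i_1\dots i_n}.$$
The index sequences with a nonzero coefficient form a finitely branching tree with no infinite branch. This tree is finite by K\H{o}nig's lemma. Thus $\sum_{n\ge 0}u^n$ is defined and inverts $1-u$. For the last claim take $u=1$.
\end{proof}

\section{\large\bf When all modules have Gorenstein flat envelopes}

In this section $\D$ is a resolving class of $R$-modules closed under direct sums. Until the proofs of the theorems, all preenvelopes and envelopes are taken with respect to $\D$.

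\begin{df}
Let $\fa$ be an ideal of $R$.
\begin{enumerate}
\item A preenvelope $e:M\to G$ is \emph{unique modulo $\fa$} if $g(G)\subseteq\fa D$ for every $D\in\D$ and every $g:G\to D$ with $ge=0$.
\item $\D$ is \emph{closed under kernels modulo $\fa$} if, for every $v:G\to L$ with $G\in\D$ and $L$ free, the inclusion $\Ker v\subseteq v^{-1}(\fa L)$ factors through a module in $\D$.
\end{enumerate}
\end{df}

\begin{lem}\label{free}
Let $C$ be the cokernel of an envelope. Every homomorphism from $C$ to a module in $\D$ factors through a free module. If $C\to P$ is an envelope, then $P$ is projective.
\end{lem}

\begin{proof}
Let $D\in\D$, and let $L\to D$ be an epimorphism with $L$ free. Its kernel lies in $\D$, so maps $C\to D$ lift to $L$ by Lemma \ref{xu}(3). In particular $C\to P$ factors through a free module $L$. Then $C\to L$ is a preenvelope, and $P$ is isomorphic to a summand of $L$ by Lemma \ref{xu}(1).
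\end{proof}

The direct sum argument in the first two paragraphs of the next proof goes back to Bass and Enochs; see \cite[Section 1.4]{Xu}. Lemma \ref{free} turns it into a statement about the ring.

\begin{lem}\label{ideal}
If $\D$ is enveloping, then there is a left T-nilpotent ideal $\fa$ such that all envelopes are unique modulo $\fa$.
\end{lem}

\begin{proof}
Let $e_i:M_i\to G_i$, $i\geq1$, be envelopes. We first check that
\begin{equation}\label{sum}
e=\bigoplus e_i:\ \bigoplus M_i\to \bigoplus G_i\quad\text{is an envelope.}
\end{equation}
It is a preenvelope. Write $\bigoplus G_i=E\oplus N$ as in Lemma \ref{xu}(1), and let $\pi$ be the projection onto $N$. An element $x\in N$ lies in some $H=G_1\oplus\dots\oplus G_n$. Let $\pi_H:H\to H$ be the corresponding block of $\pi$. It kills the image of $e_1\oplus\dots\oplus e_n$, so $1-\pi_H$ is bijective by Lemma \ref{xu}(2). Since $\pi_H(x)=x$, we get $x=0$.

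Now let $f_i:G_i\to G_{i+1}$ satisfy $f_ie_i=0$. These maps define an endomorphism $f$ of $\bigoplus G_i$ with $fe=0$, and $1-f$ is bijective by \eqref{sum}. For $x\in G_1$, the components of $(1-f)^{-1}(x)$ are $x,\ f_1(x),\ f_2f_1(x),\dots$. Hence
\begin{equation}\label{tn}
f_n\cdots f_1(x)=0\quad\text{for large }n.
\end{equation}

Let $\fa$ be the set of all $g(x)$, where $e:M\to G$ is an envelope, $x\in G$, and $g:G\to R$ satisfies $ge=0$. It is closed under addition by Lemma \ref{xu}(2). It is an ideal, because $rg(x)=g(rx)$ and $g(-)r$ is a map of the same kind as $g$.

Take a sequence $a_i=g_i(x_i)$ in $\fa$, with $x_i\in G_i$, and put $f_i(y)=g_i(y)x_{i+1}$. Then
$$a_1a_2\cdots a_{n+1}=g_{n+1}f_n\cdots f_1(x_1),$$
which is eventually zero by \eqref{tn}. So $\fa$ is left T-nilpotent.

Finally, let $e:M\to G$ be an envelope, and let $g:G\to D$ with $D\in\D$ satisfy $ge=0$. By Lemma \ref{free}, $g$ factors as $G\to\Coker e\to L\to D$ with $L$ free. All coordinates of the map $G\to L$ take values in $\fa$. Therefore $g(G)\subseteq\fa D$.
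\end{proof}

For the converse we must cut an arbitrary preenvelope down to an envelope. The pullback below is suggested by Neeman's construction of adjoints from approximations in triangulated categories \cite{Ne}.

\begin{lem}\label{cut}
Let $\fa$ be a left T-nilpotent ideal. If $\D$ is preenveloping and closed under kernels modulo $\fa$, then every module has a preenvelope which is unique modulo $\fa$.
\end{lem}

\begin{proof}
Choose preenvelopes $e:M\to G$ and $\Coker e\to D$, and let $f:G\to D$ be the induced map. Every map from $G$ to a module in $\D$ which kills $e(M)$ factors through $f$.

Choose an epimorphism $\pi:L\to D$ with $L$ free. The pullback
$$G'=\{(x,l)\in G\oplus L\mid f(x)=\pi(l)\}$$
is an extension of $G$ by $\Ker\pi$, so it belongs to $\D$. Factoring $(e,0):M\to G'$ through $e$ gives maps $u_0:G\to G$ and $v:G\to L$ with
$$u_0e=e,\qquad ve=0,\qquad fu_0=\pi v.$$
By assumption the composite $M\xrightarrow{e}\Ker v\subseteq v^{-1}(\fa L)$ factors through a module in $\D$, and hence through the preenvelope $M\to G$. This gives $u_1:G\to G$ with $u_1e=e$ and $vu_1(G)\subseteq\fa L$.

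Put $u=u_0u_1$. Then $ue=e$ and $fu(G)\subseteq\fa D$. Since $1-u$ factors through $f$, the image of $(1-u)u$ lies in $\fa G$. By Lemma \ref{konig}, each element of $G$ is killed by a power of $(1-u)u$. The polynomials $X^n$ and $(1-X)^n$ are comaximal in $\mathbb Z[X]$, so
$$G=G_0\oplus G_1,\qquad G_0=\bigcup_n\Ker u^n,\qquad G_1=\bigcup_n\Ker(1-u)^n.$$
We have $e(M)\subseteq G_1=u(G_1)$, and $M\to G_1$ is a preenvelope.

Let $g:G_1\to D'$ with $D'\in\D$ kill $e(M)$. Extend $g$ by zero on $G_0$ and write $g=wf$ with $w:D\to D'$. Then $g(G_1)=wfu(G_1)\subseteq\fa D'$.
\end{proof}

\begin{prop}\label{general}
For a resolving class $\D$ closed under direct sums, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\D$ is enveloping.
\item[$(2)$] For some left T-nilpotent ideal $\fa$, every module has a preenvelope which is unique modulo $\fa$.
\item[$(3)$] $\D$ is preenveloping and closed under kernels modulo some left T-nilpotent ideal.
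\end{enumerate}
\end{prop}

\begin{proof}
Lemmas \ref{ideal} and \ref{cut} give (1)$\Rightarrow$(2) and (3)$\Rightarrow$(2).

(2)$\Rightarrow$(1). Let $e:M\to G$ be unique modulo $\fa$, and let $ue=e$. Then $(1-u)(G)\subseteq\fa G$, so $u$ is bijective by Lemma \ref{konig}.

(2)$\Rightarrow$(3). Given $v:G\to L$, choose a preenvelope $e:\Ker v\to E$ which is unique modulo $\fa$. Write the inclusion $\Ker v\subseteq G$ as $he$. Since $vhe=0$, we have $h(E)\subseteq v^{-1}(\fa L)$.
\end{proof}

In general a direct limit of preenvelopes need not be a preenvelope. The following lemma is therefore a strong restriction on an enveloping class, and it is the key to Theorem B.

\begin{lem}\label{limit}
Assume that $\D$ is enveloping and closed under direct limits. Let $M_1\to M_2\to\cdots$ be a sequence of modules with envelopes $e_i:M_i\to G_i$, and let $\varphi_i:G_i\to G_{i+1}$ be any maps compatible with the sequence. Then $\varinjlim e_i$ is an envelope.
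\end{lem}

\begin{proof}
Write $e:M\to G$ for the limit map. Put $T=\bigoplus M_i$, $S=\bigoplus G_i$ and $\eta=\bigoplus e_i:T\to S$. There are exact sequences
$$0\to T\xrightarrow{\ \tau\ }T\xrightarrow{\ p_T\ }M\to0,\qquad
0\to S\xrightarrow{\ \sigma\ }S\xrightarrow{\ p\ }G\to0,$$
where $\sigma(x)=x-\varphi_i(x)$ for $x\in G_i$, and where $\eta\tau=\sigma\eta$ and $p\eta=ep_T$. By \eqref{sum}, $\eta$ is an envelope.

Let $e':M\to E$ be an envelope, and choose $h:S\to E$ with $h\eta=e'p_T$. Then $h\sigma\eta=0$. Applying Lemma \ref{free} to each summand of $S$, we find free modules $L_i$, maps $\kappa_i:G_i\to L_i$ with $\kappa_ie_i=0$, and a map $\beta:L=\bigoplus L_i\to E$ such that $h\sigma=\beta\kappa$, where $\kappa=\bigoplus\kappa_i$. Set
$$E'=(S\oplus L)/\{(\sigma s,-\kappa s)\mid s\in S\}.$$
There is an exact sequence $0\to L\to E'\xrightarrow{p'}G\to0$, so $E'\in\D$. Because $\kappa\eta=0$, the map $(\eta,0)$ induces $e'':M\to E'$, and $p'e''=e$. The pair $(h,\beta)$ induces $b:E'\to E$ with $be''=e'$. Choose $j:E\to E'$ with $je'=e''$, and put $q=p'j$. Then $qe'=e$, so it suffices to prove that $q$ is bijective.

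\emph{Surjectivity.} We have $(qh-p)\eta=0$. Thus $qh-p$ has image in $\fa G$, with $\fa$ as in Lemma \ref{ideal}. It follows that $G=q(E)+\fa G$, and $\Coker q=0$ by Lemma \ref{konig}.

\emph{Injectivity.} Suppose $q(x)=0$. Then $j(x)\in L_1\oplus\dots\oplus L_n$ for some $n$. Let $\pi_n$ be the projection of $L$ onto this summand. Define $\gamma:S\to L$ through its restrictions $\gamma_i$ to $G_i$, by descending recursion:
$$\gamma_i=0\quad(i>n),\qquad \gamma_i=\kappa_i+\gamma_{i+1}\varphi_i\quad(i\leq n).$$
Then $\gamma\eta=0$ and $\gamma\sigma=\pi_n\kappa$. The map
$$(s,l)\longmapsto(s,\ l-\pi_nl-\gamma s)$$
fixes each $(\sigma s,-\kappa s)$, so it induces an endomorphism $\rho$ of $E'$. We have $\rho e''=e''$ and $\rho j(x)=0$. Now $b\rho je'=e'$, so $b\rho j$ is an automorphism of $E$. It kills $x$, and hence $x=0$.
\end{proof}

For a sequence $\mathbf r=(r_1,r_2,\dots)$ of central elements of $R$ and a module $X$, we put
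$$X[\mathbf r]=\varinjlim\,(X\xrightarrow{r_1}X\xrightarrow{r_2}X\to\cdots).$$

\begin{lem}\label{proj}
Assume that $\D$ is enveloping and closed under direct limits. Let $e:K\to E$ and $\Coker e\to P$ be envelopes.
\begin{enumerate}
\item[$(1)$] $P$ is projective, and so is $P[\mathbf r]$ for every sequence $\mathbf r$ of central elements.
\item[$(2)$] If $K$ is the kernel of a map $v:G\to G'$ between modules in $\D$ and $\Hom_R(P,G')=0$, then $K\in\D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $C=\Coker e$. By Lemma \ref{limit}, both $K[\mathbf r]\to E[\mathbf r]$ and $C[\mathbf r]\to P[\mathbf r]$ are envelopes. The first has cokernel $C[\mathbf r]$. Now apply Lemma \ref{free} to $C$ and to $C[\mathbf r]$.

(2) Write the inclusion $K\subseteq G$ as $he$. The map $vh$ factors through $C$, and therefore through $P$, so it is zero. Thus $h(E)\subseteq K$, and $K$ is a retract of $E$.
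\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{general} to $\GF(R)$, using Lemma \ref{ss}.
\end{proof}

We prove Theorem C next, since it is used for Theorem B.

\begin{proof}[Proof of Theorem C]
(1) Let $R$ be any right coherent ring with $\Gw R\leq2$. By Lemmas \ref{ss} and \ref{two}, $\GF(R)$ is preenveloping and closed under kernels. Lemma \ref{cut} gives preenvelopes which are unique modulo $0$, and these are envelopes.

Conversely, let $\GF(R)$ be enveloping. Then $R$ is right coherent by Lemma \ref{ss}. By Lemma \ref{two}(1), it suffices to show that the kernel $K$ of a map between free modules is Gorenstein flat.

A semiprime ring has no nonzero left T-nilpotent ideal. Indeed, starting with $b_1\neq0$ in an ideal, we can choose $s_n\in R$ with $b_{n+1}=b_n(s_nb_n)\neq0$ for all $n$. So in the semiprime case Theorem A(2) holds with $\fa=0$, and $K$ is a retract of a Gorenstein flat module.

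In the other case take $P$ as in Lemma \ref{proj} and $\mathbf r=(t,t,\dots)$. The module $P[\mathbf r]=P[1/t]$ is projective and $t$-divisible, so it is zero, because $\bigcap_nt^nR=0$. Since $t$ acts injectively on $P$, we get $P=0$. Hence $K\in\GF(R)$ by Lemma \ref{proj}(2).

(2) By Lemma \ref{ss}, $R$ is right coherent. We prove more generally that over a left perfect and right coherent ring, every resolving class $\D$ is closed under kernels modulo the Jacobson radical $J$. As $J$ is left T-nilpotent, Proposition \ref{general} then applies.

Over such a ring flat modules are projective. Each projective module $Q$ is pure-injective: $Q^{++}$ is flat by coherence, so the pure embedding $Q\to Q^{++}$ has a flat cokernel and splits.

Let $v:G\to L$ with $G\in\D$ and $L$ free. By Zorn's lemma, $v(G)$ has a submodule $Q$ which is maximal among its pure flat submodules. Then $v(G)=Q\oplus X$, where $X$ has no nonzero projective summand. Write $L$ as a direct sum of local projective modules. No coordinate projection is surjective on $X$, so $X\subseteq JL$. Finally, $v^{-1}(X)$ is the kernel of an epimorphism $G\to Q$, so it lies in $\D$, and
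$$\Ker v\subseteq v^{-1}(X)\subseteq v^{-1}(JL).$$

(3) The Gorenstein projective modules form a resolving class closed under direct sums \cite[Theorem 2.5]{Ho}. If it is preenveloping, it contains every product $R^I$. So there is an exact sequence $0\to R^I\to Q\to G\to0$ with $Q$ projective and $G$ Gorenstein projective. It splits, because $\Ext_R^1(G,R^I)=\Ext_R^1(G,R)^I=0$. Thus all $R^I$ are projective, and $R$ is left perfect and right coherent \cite[Theorem 3.3]{Ch}. The general statement proved in (2) finishes the proof.
\end{proof}

From now on $R$ is commutative. Let $R_i=\varepsilon_iR$, $i\in\Lambda$, be its local artinian direct factors. The idempotents $\varepsilon_i$ are pairwise orthogonal, and $\fe=\bigoplus R_i$. For a module $X$ put $X_i=\varepsilon_iX$ and $\overline X=X/\fe X$. Then $\overline X=\varinjlim(1-\varepsilon)X$, where $\varepsilon$ runs over the finite sums of distinct $\varepsilon_i$. In particular $\overline R$ is a localization of $R$.

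For a family $Y_\bullet=(Y_i)$ of $R_i$-modules put
$$Q(Y_\bullet)=\prod Y_i\Big/\bigoplus Y_i\ \cong\ \overline R\otimes_R\prod Y_i .$$
The natural map $X\to\prod X_i$ is the identity on $\fe X=\bigoplus X_i$. It therefore induces a map $\theta_X:\overline X\to Q(X_\bullet)$ and a natural isomorphism
\begin{equation}\label{glue}
X\ \cong\ \overline X\times_{Q(X_\bullet)}\prod X_i .
\end{equation}

\begin{lem}\label{change}
Let $R$ be a commutative coherent ring, and let $S$ be $\overline R$ or one of the $R_i$.
\begin{enumerate}
\item[$(1)$] If $D\in\GF(R)$, then $S\otimes_RD\in\GF(S)$. Moreover $\GF(S)\subseteq\GF(R)$.
\item[$(2)$] If $\Gw\overline R\leq2$ and $Y_i\in\GF(R_i)$ for all $i$, then $Q(Y_\bullet)\in\GF(\overline R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $S$ is flat over $R$, injective $S$-modules are injective over $R$. This gives the first assertion.

Let $T$ be an F-totally acyclic complex over $S$, and let $I$ be an injective $R$-module. The terms of $T$ are flat over $R$. The module $I'=S\otimes_RI$ is a direct limit of summands of $I$, so it is FP-injective over the coherent ring $R$ \cite[Theorem 3.2]{St}. An embedding of $I'$ in an injective $S$-module $E$ is therefore pure, and $(I')^+$ is a summand of $E^+$. Hence $(I\otimes_RT)^+\cong\Hom_S(T,(I')^+)$ is a summand of the exact complex $(E\otimes_ST)^+$. So $T$ is F-totally acyclic over $R$.

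(2) Write $Y_i=\Ker(F_i\to F_i')$ with $F_i,F_i'$ flat over $R_i$. Then $Q(Y_\bullet)$ is the kernel of $Q(F_\bullet)\to Q(F'_\bullet)$. Both of these $\overline R$-modules are flat, since $R$ is coherent. Apply Lemma \ref{two}(1).
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{Necessity.} Let $\GF(R)$ be enveloping. Then $R$ is coherent by Lemma \ref{ss}. Let $K$ be the kernel of a map $F\to F'$ of free $\overline R$-modules, and note that $F$ and $F'$ are flat over $R$. Form the projective $R$-module $P$ of Lemma \ref{proj}. We claim that $P=\fe P$.

Let $\fm$ be a maximal ideal with $P_\fm\neq0$. The trace ideal of $P$ contains an element $f\notin\fm$, and then $R_f$ is a summand of a finite direct sum of copies of $P_f$. By Lemma \ref{proj}(1), $R_f[\mathbf r]$ is a projective $R_f$-module for each sequence $\mathbf r$ in $R$. The same follows for each sequence in $R_f$, since multiplying the terms by units does not change the limit.

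By Bass's lemma, projectivity of $R_f[\mathbf r]$ makes the chain $r_1R_f\supseteq r_1r_2R_f\supseteq\cdots$ stationary. So $R_f$ is perfect \cite[Lemma 28.2 and Theorem 28.4]{AF}. A commutative perfect coherent ring is artinian \cite[Theorems 3.3 and 3.4]{Ch}. Thus the closed point $\fm$ is also open in $\Spec R$, and $R_\fm$ is artinian. This means that $R_\fm$ is one of the direct factors $R_i$, so $\fe\not\subseteq\fm$. Consequently $(P/\fe P)_\fm=0$ for every maximal ideal $\fm$, which proves the claim.

It follows that $\Hom_R(P,F')=0$. By Lemma \ref{proj}(2), $K\in\GF(R)$. Then $K=\overline R\otimes_RK$ lies in $\GF(\overline R)$ by Lemma \ref{change}(1). Hence $\Gw\overline R\leq2$.

\emph{Sufficiency.} Assume that $R$ is coherent and $\Gw\overline R\leq2$, and let $M$ be an $R$-module. By Lemmas \ref{ss}(2) and \ref{two}(2) and Theorem C(2), there are $\GF(R_i)$-envelopes $e_i:M_i\to G_i$. The ring $\overline R$ is coherent. So the first paragraph of the proof of Theorem C gives a $\GF(\overline R)$-preenvelope $\overline e:\overline M\to H$ through which maps to Gorenstein flat $\overline R$-modules factor uniquely. By Lemma \ref{change}(2), there is a map $\theta:H\to Q(G_\bullet)$ with $\theta\overline e=Q(e_\bullet)\theta_M$. Set
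$$G=H\times_{Q(G_\bullet)}\prod G_i,$$
and let $e:M\to G$ be the map induced by $\overline e$ and the $e_i$. The exact sequence
\begin{equation}\label{ext}
0\to\bigoplus G_i\to G\to H\to0
\end{equation}
identifies $\varepsilon_iG$ with $G_i$ and $\overline G$ with $H$. Together with Lemma \ref{change}(1), it shows that $G\in\GF(R)$.

Let $f:M\to D$ with $D\in\GF(R)$. By Lemma \ref{change}(1), the induced maps $M_i\to D_i$ and $\overline M\to\overline D$ extend to maps $g_i:G_i\to D_i$ and $\overline g:H\to\overline D$. The two maps
$$\theta_D\,\overline g,\quad Q(g_\bullet)\,\theta:\ H\to Q(D_\bullet)$$
agree after composition with $\overline e$. Their target is Gorenstein flat over $\overline R$ by Lemma \ref{change}(2), so they are equal. By \eqref{glue} we obtain $g:G\to D$ with $ge=f$. Thus $e$ is a preenvelope.

An endomorphism $u$ of $G$ with $ue=e$ induces an automorphism of each $G_i$ and the identity of $H$. By \eqref{ext}, $u$ is bijective. So $e$ is an envelope.

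Finally, if $R$ is noetherian, then $\Lambda$ is finite and $R\cong\overline R\times\prod R_i$. A commutative noetherian ring $S$ satisfies $\Gw S\leq2$ exactly when it is Gorenstein of Krull dimension at most two \cite[Theorem 12.3.1]{EJ}. The last assertion follows.
\end{proof}

\begin{exa}
Let $k$ be a field and $A=k[x,y]/(x,y)^2$.
\begin{enumerate}
\item Gorenstein flat envelopes exist over every Artin algebra, by Lemma \ref{two}(2) and Theorem C(2). Over $A[t]$ and $k[[t^3,t^4,t^5]]$, all modules have Gorenstein flat preenvelopes \cite[Theorem 5.7]{CFH}, but by Theorem B some module has no envelope.
\item Let $R$ be the ring of sequences in $A$ which are eventually constant with value in $k$. Then $R$ is coherent, $\fe=A^{(\mathbb N)}$ and $R/\fe=k$. So all $R$-modules have Gorenstein flat envelopes, although $R$ has infinitely many non-Gorenstein direct factors. The product decomposition in Theorem B therefore does not extend to coherent rings.
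\end{enumerate}
\end{exa}

\end{document}
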